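# Fluctuations inside a single $1/f$ spectrum and the error bar on its exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power law intermittency with infinite mean sojourn time produces $1/f$ noise with a random amplitude. The known law of this spectrum describes finitely many fixed frequencies, while data analysis uses a growing number of adjacent Fourier bins. We derive the fluctuation law for that situation. The bins are correlated over long distances, and an average over $m$ of them fluctuates as $m^{-\alpha/2}$, where $\alpha<1$ is the sojourn time exponent. At this order linear, smooth and logarithmic statistics share one Gaussian variable, whose universal variance we compute. As a result the log–log fit and the Whittle estimate of the spectral exponent are equivalent, their usual error bars fail, and a valid error bar can be read from a single spectrum.

---

Many physical signals have a low frequency spectrum $S(f)\propto1/f^\gamma$. For blinking quantum dots this is traced to sojourn times with density $\psi(\tau)\propto\tau^{-1-\alpha}$, $0<\alpha<1$. Then $\gamma=2-\alpha$ [1], and the spectrum ages with the measurement time $t$ [2,3]. Niemann, Kantz and Barkai [4] found that at fixed, distinct, positive frequencies

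$$
\Big(\frac{S_t(\omega^{(1)})}{\langle S_t(\omega^{(1)})\rangle},\dots,\frac{S_t(\omega^{(q)})}{\langle S_t(\omega^{(q)})\rangle}\Big)\to Y_\alpha\,(\xi_1,\dots,\xi_q).\tag{1}
$$

Here $Y_\alpha$ is a Mittag-Leffler variable and the $\xi_i$ are exponential, all independent and of unit mean. Their derivation used a random phase approximation, and the theory was later developed for $N$ states and aged records [5]. Bins of fixed width were known to become perfectly correlated, so that $\gamma$ can be estimated from one trajectory [6]. More generally, self averaging is restored by conditioning on an internal clock [7].

These are leading order results, and they do not say how accurate a measured exponent is. A fit uses many frequencies that are spaced by $2\pi/t$ and move to zero as $t$ grows. Eq. (1) covers none of this. Correlations at such spacings have been studied for Gaussian processes [8], and Fourier transforms at moving frequencies for renewal signals with finite mean sojourn time [9]. The standard error bars on $\gamma$, of order $m^{-1/2}$ for $m$ bins, were derived for Gaussian or linear noise [10].

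Here we find when Eq. (1) holds for moving frequencies and what replaces it otherwise. We then obtain the next order of the theory, for all bins of a low frequency band at once. No random phase approximation is used.

*Models.* The sojourn times $\tau_j$ are independent, with a bounded density $\psi$. In suitable time units

$$
\mathrm{Prob}(\tau>x)\simeq x^{-\alpha}/\Gamma(1-\alpha),\qquad x\to\infty.\tag{2}
$$

Let $T_j=\tau_1+\dots+\tau_j$, and let $n$ be the number of sojourns completed by time $t$. On $[T_{j-1},T_j)$ the signal is $I=I_0\chi_j$, with independent fair signs $\chi_j$. This is the model for which Ref. [4] derives Eq. (1). The strictly alternating signal is treated below.

The spectrum is $S_t(\omega)=|\int_0^tI(s)e^{i\omega s}ds|^2/t$. Put $\omega_k=2\pi k/t$, $c=\cos(\pi\alpha/2)$, and $\varepsilon(\omega)=\langle|e^{i\omega\tau}-1|^2\rangle$, so that $\varepsilon(\omega)\simeq2c|\omega|^\alpha$ at low frequency. We define

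$$
R_k=\frac{t\,\omega_k^2\,S_t(\omega_k)}{I_0^2\,n\,\varepsilon(\omega_k)}.\tag{3}
$$

For large $k$ and bounded $\omega_k$,

$$
\frac{S_t(\omega_k)}{\langle S_t(\omega_k)\rangle}=\frac n{\langle n\rangle}R_k\,[1+O(k^{-\alpha})].\tag{4}
$$

Since $n/\langle n\rangle\to Y_\alpha$, the $R_k$ describe the spectrum with its random amplitude divided out.

*Statement of the main results.* Limits of random variables are in distribution as $t\to\infty$. Let $L_s$ be the inverse $\alpha$-stable subordinator, so that $Y_\alpha=\Gamma(1+\alpha)L_1$.

**Result 1.** Let the real numbers $k_1,\dots,k_q$ tend to infinity with $t$, with $\omega_{k_i}$ bounded. Eq. (1) holds at the frequencies $\omega_{k_i}$ if and only if $|k_i-k_j|\to\infty$ for all $i\ne j$. If instead $k_i-k_1\to x_i$, then jointly in $i$

$$
\frac{S_t(\omega_{k_i})}{\langle S_t(\omega_{k_i})\rangle}\to\Gamma(1+\alpha)\Big|\int_0^1e^{2\pi ix_is}\,dB(L_s)\Big|^2,\tag{5}
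$$

where $B$ is a complex Brownian motion independent of $L$, with $\langle|B(u)|^2\rangle=u$. At bin distance $x$ the product moment of the limit exceeds the value $\langle Y_\alpha^2\rangle$ given by Eq. (1). The excess is

$$
2\alpha\int_0^1u^{\alpha-1}(1-u)^\alpha\cos(2\pi xu)\,du\ \simeq\ \frac{2c\,\Gamma(1+\alpha)}{|2\pi x|^{\alpha}}\qquad(|x|\to\infty).\tag{6}
$$

These correlations are not summable, which leads to our central result. Take the first $m$ bins, with $m\to\infty$ and $\Omega=\omega_m\to0$ at arbitrary rates, and put $\ell=n\Omega^\alpha$.

**Result 2.** Let $w$ be piecewise continuous on $(0,1]$, with $|w(x)|\le C(1+\log^2x)$. Let $G(x)$ be $x$, $\log x$, or a Schwartz function on $[0,\infty)$. For the logarithm assume $\log t\le m^{\alpha/4}$. With $c_G=\langle(\xi-1)G(\xi)\rangle$,

$$
\frac1m\sum_{k=1}^mw\big(\tfrac km\big)\big[G(R_k)-\langle G(\xi)\rangle\big]=\frac{c_G}m\sum_{k=1}^mw\big(\tfrac km\big)(R_k-1)+o_P(m^{-\alpha/2}).\tag{7}
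$$

Moreover, with a standard normal $\mathcal N$ independent of $Y_\alpha$,

$$
\Big(\frac n{\langle n\rangle},\ \frac{\sqrt\ell}m\sum_{k=1}^mw\big(\tfrac km\big)(R_k-1)\Big)\to\big(Y_\alpha,\ \sigma(w)\,\mathcal N\big).\tag{8}
$$

The variance is $\sigma^2(w)=\int_0^1\!\int_0^1w(x)w(y)K(x,y)\,dx\,dy$. It is positive unless $w=0$ almost everywhere. The symmetric kernel is, for $y<x$,

$$
K(x,y)=\frac1{2c\,x^\alpha y^\alpha}\left[\frac{(x^\alpha+y^\alpha)^2}{(x+y)^\alpha}+\frac{(x^\alpha+y^\alpha)^2-4(1-c^2)y^{2\alpha}}{(x-y)^\alpha}-2(x^\alpha+y^\alpha)\right].\tag{9}
$$

The kernel depends on $\psi$ only through $\alpha$. Taking $G(x)=e^{-ux}$ shows that the histogram of the $R_k$ of *one* trajectory becomes exponential. Eqs. (7) and (8) give the correction to this single trajectory form of Eq. (1). Since $\ell/m^\alpha\to(2\pi)^\alpha Y_\alpha/\Gamma(1+\alpha)$, the correction is of order $m^{-\alpha/2}$.

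*Motivation of the results.* This paragraph is heuristic; the proofs are in the supplementary material. Frequencies below $\Omega$ resolve only sojourns longer than $1/\Omega$. A trajectory contains of the order of $\ell\sim m^\alpha$ such sojourns, far fewer than there are bins, and it is their number that controls the averaging. Nonlinear statistics follow the linear one because the part of $G$ orthogonal to $1$ and $x$ decorrelates faster. This is the mechanism of Taqqu's reduction principle for long range dependent Gaussian sequences [11]. Here it acts along the frequency axis of a non-Gaussian signal.

*The error bar on the $1/f$ exponent.* Let $v_k=\log k-m^{-1}\sum_{l\le m}\log l$. The log–log fit is $\hat\gamma=-\sum v_k\log S_t(\omega_k)/\sum v_k^2$. The local Whittle estimate [10] is the root of $\sum v_kk^{\hat\gamma}S_t(\omega_k)=0$. To make the bias negligible, assume that for some $\eta>0$

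$$
\varepsilon(\omega)=2c\,\omega^\alpha[1+O(\omega^\eta)],\qquad m^{\alpha/2}\Omega^\eta\to0.\tag{10}
$$

Pareto sojourn times have $\eta=2-\alpha$.

**Result 3.** Assume Eq. (10) and $\log t\le m^{\alpha/4}$. The two estimates differ by $o_P(m^{-\alpha/2})$, and both obey

$$
m^{\alpha/2}(\hat\gamma-\gamma)\to\sigma_\alpha\sqrt{\frac{\Gamma(1+\alpha)}{(2\pi)^\alpha}}\;\frac{\mathcal N}{\sqrt{Y_\alpha}},\tag{11}
$$

$$
\sigma_\alpha^2=2\int_0^1K(1,r)\Big[\frac{\gamma^2-2\gamma+2}{\gamma^3}+\frac{\gamma-1}{\gamma^2}\log r\Big]dr,\qquad\gamma=2-\alpha.\tag{12}
$$

With $\hat\alpha=2-\hat\gamma$ and

$$
\hat\ell=\frac{1+\hat\alpha}{2\cos(\pi\hat\alpha/2)}\;\frac1m\sum_{k=1}^m\frac{t\,\omega_k^2S_t(\omega_k)}{I_0^2},\tag{13}
$$

the ratio $\sqrt{\hat\ell}\,(\hat\gamma-\gamma)/\sigma_{\hat\alpha}$ tends to a standard normal variable.

An error bar of order $m^{-1/2}$ therefore contains the true exponent with a probability that tends to zero. The interval $\hat\gamma\pm1.96\,\sigma_{\hat\alpha}/\sqrt{\hat\ell}$ contains it with limiting probability $0.95$, and requires no counting of switching events. For Gaussian noise the log–log fit has a variance $\pi^2/6$ times that of the Whittle estimate [10]; here it loses nothing. Because $Y_\alpha$ has a positive density at zero, the limit in Eq. (11) has infinite variance.

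For $\alpha=1/2$, term by term integration of Eq. (12) gives $\sigma_\alpha^2\approx1.15$. With $m=10^4$ and $Y_\alpha=1$ the asymptotic standard error is $0.064$. The usual formula $\pi/\sqrt{6m}$ gives $0.013$.

*The alternating signal.* Suppose the signal alternates between $\pm I_0$, with independent sojourns of the same bounded density in both states. Let $\tau_j$ denote the length of a full up–down cycle, normalized as in Eq. (2), and let $n$ count cycles. Then Results 2 and 3 hold unchanged, provided $m\le t^\beta$ for some $\beta<1/2$.

We conclude that weak ergodicity breaking affects the measured exponent as well as the amplitude. The amplitude of each spectrum sets the precision of its own slope. We have not treated wider bands for the alternating signal, general $N$-state models, aged records or detector noise.

---

# Supplementary material

*Notation and standard facts.* Let $\varphi(\omega)=\langle e^{i\omega\tau}\rangle$. Eq. (2) gives $1-\varphi(\omega)\simeq\Psi(\omega)=|\omega|^\alpha e^{-i(\pi\alpha/2)\,\mathrm{sgn}\,\omega}$ as $\omega\to0$. Since $\tau$ has a density, for bounded $\omega$

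$$
1-|\varphi(\omega)|\asymp|1-\varphi(\omega)|\asymp\varepsilon(\omega)\asymp|\omega|^\alpha,\qquad\langle\min(1,|\omega|\tau)\rangle\lesssim|\omega|^\alpha.\tag{S1}
$$

We use three standard results [12].

1. The process $T_{\lfloor ut^\alpha\rfloor}/t$ converges to the subordinator with Laplace exponent $z^\alpha$. Jointly, $n(st)/t^\alpha$ converges to its inverse $L_s$ in the uniform topology on $[0,1]$. Also $\langle n\rangle\simeq t^\alpha/\Gamma(1+\alpha)$.
2. If a martingale has bounded increments and total conditional variance at most $v$, its maximum has $L^p$ norm $\lesssim1+\sqrt v$ (Burkholder–Rosenthal).
3. For a null array that is i.i.d. within rows, convergence of the row sums implies functional convergence to the corresponding Lévy process (Skorokhod).

Let $\mathcal A$ be the event $t^\alpha/\Lambda\le n\le\Lambda t^\alpha$. Its limiting probability tends to one as $\Lambda\to\infty$, so it suffices to bound errors on $\mathcal A$ for fixed $\Lambda$. We write $\|X\|_p=\langle|X|^p1_{\mathcal A}\rangle^{1/p}$. Constants may depend on $\Lambda$ and $p$, but not on $t,k,l,m$. A subscript $\chi$ denotes the average over signs at fixed sojourn times.

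For real $k$ with $|k|\ge1$ put

$$
F_k=\sum_{j\le n+1}\chi_j\big(e^{i\omega_k\min(T_j,t)}-e^{i\omega_kT_{j-1}}\big),\qquad Z_k=\frac{F_k}{\sqrt{n\varepsilon(\omega_k)}}=\sum_j\chi_ja_j(k).
$$

Then $R_k=|Z_k|^2$, and $\max_j|a_j(k)|\lesssim|k|^{-\alpha/2}$ on $\mathcal A$. Wald's identity at the stopping time $n+1$ gives $\langle|F_k|^2\rangle=\langle n\rangle\varepsilon(\omega_k)+O(1)$, which is Eq. (4).

*Covariances.* Let $\rho_{kl}=\sum_ja_j(k)\overline{a_j(l)}$, $\nu=\omega_k-\omega_l$, and $f(\tau)=(e^{i\omega_k\tau}-1)(e^{-i\omega_l\tau}-1)$. The numerator of $\rho_{kl}$ is $\sum_{j\le n}e^{i\nu T_{j-1}}f(\tau_j)+O(1)$. Replacing $f$ by $f-\langle f\rangle$ gives a martingale whose total conditional variance up to step $\Lambda t^\alpha$ is $\lesssim\min(|k|,|l|)^\alpha$. Hence

$$
\Big\|\rho_{kl}-\frac{\langle f\rangle}{\sqrt{\varepsilon(\omega_k)\varepsilon(\omega_l)}}\,\frac1n\sum_{j\le n}e^{i\nu T_{j-1}}\Big\|_p\lesssim\max(|k|,|l|)^{-\alpha/2}.\tag{S2}
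$$

The prefactor has modulus at most one, and equals one for $k=l$. Next,

$$
(1-\varphi(\nu))\sum_{j\le n}e^{i\nu T_{j-1}}=1-e^{i\nu T_n}+\sum_{j\le n}e^{i\nu T_{j-1}}\big(e^{i\nu\tau_j}-\varphi(\nu)\big).
$$

The last sum is a martingale with total conditional variance $\lesssim|k-l|^\alpha$. With Eq. (S1) this gives

$$
\|\rho_{kk}-1\|_p\lesssim|k|^{-\alpha/2},\qquad\|\rho_{kl}\|_p\lesssim|k-l|^{-\alpha/2}\quad(|k-l|\ge1).\tag{S3}
$$

Direct expansion gives $\langle R_k\rangle_\chi=\rho_{kk}$ and

$$
\mathrm{Cov}_\chi(R_k,R_l)=|\rho_{kl}|^2+|\rho_{k,-l}|^2-2\sum_j|a_j(k)|^2|a_j(l)|^2.
$$

For positive integers $k,l$ this has norm $\|\cdot\|_1\lesssim(1+|k-l|)^{-\alpha}$. The row sums of this bound over $l\le m$ are $O(m^{1-\alpha})$. Schur's test for the conditional variance and Cauchy–Schwarz for the conditional mean give, for any numbers $w_k$,

$$
\Big\|\frac1m\sum_kw_k(R_k-1)\Big\|_2\lesssim m^{-\alpha/2}\Big(\frac1m\sum_kw_k^2\Big)^{1/2}.\tag{S4}
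$$

*Proof of Result 1.* Given the sojourn times, the $Z_{k_i}$ are sums of uniformly small independent terms. By Lindeberg's theorem they are asymptotically Gaussian, with covariances $\rho_{k_ik_j}$ and pseudocovariances $\rho_{k_i,-k_j}\to0$. If all separations diverge, Eq. (S3) makes the covariance matrix tend to the identity, and Eq. (4) gives Eq. (1).

If $k-l\to x$, the variables $e^{i\omega_k\tau}-1$ and $e^{i\omega_l\tau}-1$ have mean square distance $\varepsilon(\nu)=o(\varepsilon(\omega_k))$. The prefactor in Eq. (S2) then tends to one. So $\rho_{kl}\to\int_0^1e^{2\pi ixs}dL_s/L_1$, jointly with $n/t^\alpha\to L_1$, which proves Eq. (5).

The excess product moment is $\Gamma(1+\alpha)^2\langle|\int_0^1e^{2\pi ixs}dL_s|^2\rangle$. The renewal property gives $\langle dL_s\,dL_{s+u}\rangle=(su)^{\alpha-1}ds\,du/\Gamma(\alpha)^2$, and Eq. (6) follows. The excess is strictly positive for every $x$, because with positive probability $dL$ is concentrated in any prescribed initial interval. Hence Eq. (1) fails along any subsequence with a bounded separation. ∎

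*Proof of Eq. (8).* Let $W$ be real, even, smooth and compactly supported in $0<|x|<1$. The weights $2W(x)\varepsilon(\Omega x)/\Omega^\alpha$ converge uniformly to $w(x)=4c\,x^\alpha W(x)$. By Eq. (S4) we may use them in place of $w$. The weighted average of $R_k-1$ is then $Q/\ell$, where

$$
Q=\frac1m\sum_{k\in\mathbb Z}W(k/m)\big[|F_k|^2-n\varepsilon(\omega_k)\big].
$$

Let $\kappa(u)=\int W(x)e^{ixu}dx$, a Schwartz function, and $\chi(u)=I(u/\Omega)/I_0$. Poisson summation gives

$$
\frac1m\sum_kW(k/m)|F_k|^2=-\sum_{r\in\mathbb Z}\int_0^{2\pi m}\!\!\int_0^{2\pi m}\chi(u)\chi(v)\,\kappa''(u-v+2\pi mr)\,du\,dv.
$$

Since $|\chi|=1$ and $\int|u\kappa''(u)|du<\infty$, the terms $r\ne0$ and the unfinished sojourn contribute $O(1)$. The centering term of $Q$ is $2n\sum_r\langle\kappa(2\pi mr)-\kappa(\Omega\tau+2\pi mr)\rangle$. Its terms $r\neq0$ contribute $\lesssim n[m^{-2}\Omega^\alpha+\mathrm{Prob}(\tau>t/2)]=O(1)$. Therefore

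$$
Q=\sum_{j\le n}(q_{jj}-\langle q_{11}\rangle)+2\sum_{i<j\le n}\chi_i\chi_jq_{ij}+O(1).\tag{S5}
$$

Here $q_{ij}=-\int_{\Delta_i}\int_{\Delta_j}\kappa''(u-v)\,du\,dv$ with $\Delta_j=[\Omega T_{j-1},\Omega T_j]$. In particular $q_{jj}=2\kappa(0)-2\kappa(\Omega\tau_j)$. The decay of $\kappa''$ gives, for all $j$ and $J$,

$$
\sum_i|q_{ij}|\lesssim\min(1,\Omega\tau_j),\qquad\sum_{i\le J<i'}|q_{ii'}|\lesssim1.\tag{S6}
$$

Group the sojourns into blocks of $b=\lceil m^{\alpha/8}\Omega^{-\alpha}\rceil$ and put $\lambda=b\Omega^\alpha$. There are $O(m^\alpha/\lambda)$ blocks on $\mathcal A$. By Eq. (S6), the terms of Eq. (S5) that join different blocks have conditional variance $O(m^\alpha/\lambda)=o(m^\alpha)$, so they are negligible.

Let $V_r$ be the sum of the terms inside block $r$. The $V_r$ are i.i.d. and centered. All partial sums within a block are bounded by $C[\lambda+\sum_{\text{block}}\min(1,\Omega\tau_j)]$, whose fourth moment is $O(\lambda^4)$. The sum of these fourth moments over all blocks is $O(m^\alpha\lambda^3)=o(m^{2\alpha})$. This makes the last, incomplete block negligible, and it verifies Lyapunov's condition.

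Averaging over signs gives

$$
\langle V_1^2\rangle=b\,\mathrm{Var}\,q_{11}+4\sum_{r=0}^{b-2}(b-1-r)\langle q_{1,r+2}^2\rangle.
$$

In Fourier form, $q_{11}=\int W(x)|e^{ix\Omega\tau_1}-1|^2dx$ and

$$
q_{1,r+2}=-\int W(x)\,(e^{ix\Omega\tau_1}-1)\,e^{ix\Omega(T_{r+1}-T_1)}\,(e^{ix\Omega\tau_{r+2}}-1)\,dx.
$$

The sum over $r$ is thus essentially a geometric series in $\varphi(\Omega(x+y))$, as in the diagrams of Ref. [6]. By Eq. (S1), $\Omega^\alpha\sum_r|\varphi(\Omega(x+y))|^r\lesssim|x+y|^{-\alpha}$, which is integrable. Also $\lambda\to\infty$ and $\langle q_{11}\rangle^2=O(\Omega^{2\alpha})$. Dominated convergence gives

$$
\frac{\langle V_1^2\rangle}\lambda\to\sigma^2=\iint_{\mathbb R^2}W(x)W(y)\Big[D(x,y)+\frac{4A(x,y)^2}{\Psi(x+y)}\Big]dx\,dy,\tag{S7}
$$

where

$$
D=2c\big(2|x|^\alpha+2|y|^\alpha-|x+y|^\alpha-|x-y|^\alpha\big),\qquad A=\Psi(x)+\Psi(y)-\Psi(x+y).
$$

Folding onto $0<y<x$ and inserting $W=w/(4cx^\alpha)$ yields the kernel

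$$
K=\frac1{4c^2x^\alpha y^\alpha}\Big[D+2\,\mathrm{Re}\Big(\frac{A(x,y)^2}{\Psi(x+y)}+\frac{A(x,-y)^2}{\Psi(x-y)}\Big)\Big].
$$

Expanding the squares, with $\cos(3\pi\alpha/2)=c(4c^2-3)$, gives Eq. (9).

Now consider the i.i.d. vectors formed by $V_r/(t\Omega)^{\alpha/2}$ and the duration of block $r$ divided by $t$. Sum them over $r\le ut^\alpha/b$. The first coordinate converges to $\sigma$ times a real Brownian motion $B_0(u)$, and the second to the stable subordinator. Every joint subsequential limit is a Lévy process. One coordinate has no jumps and the other has no Gaussian part, so the Lévy–Itô decomposition makes them independent. Stopping when the second coordinate passes one gives

$$
\big(n/t^\alpha,\ Q/(t\Omega)^{\alpha/2}\big)\to\big(L_1,\ \sigma B_0(L_1)\big).
$$

Since $B_0(L_1)/\sqrt{L_1}$ is standard normal and independent of $L_1$, Eq. (8) holds for these weights.

Such weights are dense in $L^2(0,1)$. The bounds $|D|\lesssim\min(x,y)^\alpha$ and $|A(x,\pm y)|^2\lesssim(xy)^\alpha$ give $|K|\lesssim|x-y|^{-\alpha}$. So $\sigma(w)$ is continuous in $L^2$, and Eq. (S4) extends Eq. (8) to every $w$ in Result 2.

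Finally, the $A$ term of Eq. (S7) is nonnegative, being a limit of variances. The $D$ term is a positive multiple of

$$
\int_0^\infty\Big[\int_0^1w(x)x^{-\alpha}(1-\cos xu)\,dx\Big]^2u^{-1-\alpha}du.
$$

If it vanishes, differentiating the bracket twice shows that the cosine transform of $x^{2-\alpha}w$ vanishes. Hence $w=0$ almost everywhere. ∎

*Nonlinear functions of two bins.* Expansions around a Gaussian are a standard tool for nonlinear functions of periodograms [13]. The random signs allow a direct version here. For integers $1\le k,l\le m$ define

$$
\delta_k=k^{-\alpha/2}+\max_j|a_j(k)|+|\rho_{kk}-1|+|\rho_{k,-k}|,\qquad\delta_{kl}=\delta_k+\delta_l+|\rho_{kl}|+|\rho_{k,-l}|.
$$

By Eq. (S3),

$$
\|\delta_k\|_p\lesssim k^{-\alpha/2},\qquad\|\delta_{kl}\|_p\lesssim k^{-\alpha/2}+l^{-\alpha/2}+(1+|k-l|)^{-\alpha/2}.\tag{S8}
$$

Let $J_0$ be the Bessel function, and put $c_r=\frac{r^2}4e^{-r^2/4}$, $g(r)=r^2e^{-r^2/20}$, and

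$$
h_r(R)=e^{-r^2/4}-J_0(r\sqrt R)-c_r(R-1).
$$

This is $1-J_0(r\sqrt R)$ with its projections on $1$ and $R$, under the exponential law, removed.

**Lemma.** Suppose $r\max_j|a_j(k)|\le\frac12$ and $r'\max_j|a_j(l)|\le\frac12$. Then

$$
|\langle h_r(R_k)\rangle_\chi|\lesssim\delta_k^2\,g(r),\qquad|\mathrm{Cov}_\chi(h_r(R_k),h_{r'}(R_l))|\lesssim\delta_{kl}^3\,g(r)g(r'),
$$

provided $\delta_k\le1/8$ in the first bound and $\delta_{kl}\le1/8$ in the second.

*Proof.* Write $\delta=\delta_{kl}$. Choose complex $\zeta,\zeta'$ of moduli $r,r'$. Put $x_j=\mathrm{Re}(\bar\zeta a_j(k))$, $y_j=\mathrm{Re}(\bar\zeta'a_j(l))$, $X=\sum\chi_jx_j$ and $X'=\sum\chi_jy_j$. Averaging over the phase of $\zeta$ turns $\cos X$ into $J_0(r\sqrt{R_k})$ and $X^2$ into $r^2R_k/2$. By the definition of $\delta$,

$$
\Big|\sum x_j^2-\frac{r^2}2\Big|\le\frac{\delta r^2}2,\qquad\Big|\sum x_jy_j\Big|\le\frac{\delta rr'}2,
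$$

and the first bound also holds for $y_j$ and $r'$. For $|s|\le1$ let

$$
P(s)=\prod_j(\cos x_j\cos y_j-s\sin x_j\sin y_j).
$$

Each factor is a convex combination of $\cos(x_j\pm y_j)$, and $0<\cos v\le1-0.45v^2$ for $|v|\le1$. Hence $0<P(s)\le e^{-(r^2+r'^2)/8}$. Furthermore,

$$
\mathrm{Cov}_\chi(\cos X,\cos X')=\tfrac12[P(1)+P(-1)]-P(0)=\tfrac12P''(0)+O(\sup|P^{(4)}|).
$$

Put $u_j=\tan x_j\tan y_j$, so that $P(s)=P(0)\prod(1-su_j)$ with $|u_j|<0.3$. Let $O^*$ allow an extra polynomial factor in $r,r'$. We have $\max|u_j|\lesssim\delta^2rr'$, $\sum|u_j|\lesssim rr'$, and

$$
\sum u_j=\sum x_jy_j+O^*(\delta^2rr'),\qquad\sum u_j^2=\sum x_j^2y_j^2+O^*(\delta^4r^2r'^2).
$$

The $p$th derivative of $\log P$ is therefore $O^*((\delta rr')^p)$, and $P^{(4)}=O^*(\delta^4r^2r'^2)P$. We also have

$$
P''(0)=P(0)\Big[\big(\textstyle\sum u_j\big)^2-\sum u_j^2\Big],\qquad\mathrm{Cov}_\chi(X^2,X'^2)=2\Big[\big(\textstyle\sum x_jy_j\big)^2-\sum x_j^2y_j^2\Big].
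$$

The second expression is $O(\delta^2r^2r'^2)$, and $P(0)=e^{-(r^2+r'^2)/4}+O^*(\delta)e^{-(r^2+r'^2)/8}$. Combining these estimates and averaging over both phases,

$$
\mathrm{Cov}_\chi\big(J_0(r\sqrt{R_k}),J_0(r'\sqrt{R_l})\big)=c_rc_{r'}\mathrm{Cov}_\chi(R_k,R_l)+O(\delta^3g(r)g(r')).
$$

Dividing by $r'^2$ and letting $r'\to0$ gives

$$
\mathrm{Cov}_\chi\big(1-J_0(r\sqrt{R_k}),R_l\big)=c_r\mathrm{Cov}_\chi(R_k,R_l)+O(\delta^3g(r)),
$$

and likewise with $k,l$ exchanged. By bilinearity the leading terms cancel in the covariance of $h_r$ and $h_{r'}$.

For the mean, the same Gaussian bound on $\prod\cos x_j$ gives

$$
\langle\cos X\rangle_\chi=\prod\cos x_j=e^{-r^2/4}\Big[1-\tfrac12\sum x_j^2+\tfrac{r^2}4\Big]+O(\delta_k^2g(r)).
$$

The phase average of the first term is $e^{-r^2/4}-c_r(\rho_{kk}-1)$, as required. ∎

*Proof of Eq. (7).* The case $G(x)=x$ is trivial. For a Schwartz function $G$, Fourier inversion of $z\mapsto G(|z|^2)$ in the plane gives

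$$
G(R)-\langle G(\xi)\rangle-c_G(R-1)=\int_0^\infty h_r(R)\,\mu(dr),
$$

with a signed measure $\mu$ that has all moments.

For the logarithm take $U=k^{0.8\alpha}$ and $\mu(dr)=2e^{-r^2/4U}dr/r$. With Euler's constant $\gamma_E$ and the exponential integral $E_1$,

$$
\int_0^\infty\big(1-J_0(r\sqrt R)\big)\mu(dr)=\int_0^U\frac{1-e^{-uR}}u\,du=\log(UR)+\gamma_E+E_1(UR).\tag{S9}
$$

The mean of this function under the exponential law is $\log(1+U)$, and $\int c_r\,\mu(dr)=U/(1+U)$. Hence

$$
\log R+\gamma_E-(R-1)=\int_0^\infty h_r(R)\mu(dr)-E_1(UR)+O\big((1+R)/U\big).
$$

In both cases split the integral at $r_k=k^{0.45\alpha}$, and let $H_k$ be the part with $r\le r_k$. Since $|h_r(R)|\lesssim\min(1,r^2)(1+R)$, the remaining part is $O(k^{-\alpha}(1+R_k))$. This part and the $O((1+R)/U)$ term average to $o_P(m^{-\alpha/2})$.

On $\mathcal A$ we have $r_k\max_j|a_j(k)|\le1/2$ for all $k$ beyond some constant $k_0$. Where the Lemma applies, we integrate it against $|\mu|$. Where it does not, the relevant $\delta$ is bounded below, and we use $|H_k|\lesssim(1+R_k)\log m$ and $\langle R_k^2\rangle_\chi\le3\rho_{kk}^2$. In all cases

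$$
|\langle H_k\rangle_\chi|\lesssim\delta_k^2\log m,\qquad|\mathrm{Cov}_\chi(H_k,H_l)|\lesssim\delta_{kl}^3\log^2m.
$$

By Eq. (S8), and because $\alpha<1$,

$$
\Big\|\frac1m\sum_kw(k/m)H_k\Big\|_2^2\lesssim m^{-\min(1,3\alpha/2)}(\log m)^C=o(m^{-\alpha}).
$$

It remains to control $E_1(UR_k)$, that is, deep minima of the spectrum. We have

$$
\langle e^{-uR_k}\rangle_\chi=\int\prod_j\cos x_j\;e^{-|\zeta|^2/4u}\,\frac{d^2\zeta}{4\pi u}.
$$

If $\delta_k\le1/8$ and $k\ge k_0$, the product is at most $e^{-|\zeta|^2/8}$ for $|\zeta|\le r_k$. The region $|\zeta|>r_k$ contributes at most $e^{-r_k^2/4u}$. The event $\delta_k>1/8$ has probability $\lesssim k^{-\alpha}$ on $\mathcal A$. Thus

$$
\|e^{-uR_k}\|_1\lesssim1/u\qquad(0<u\le U).\tag{S10}
$$

Next, let $J$ be the first index with $\chi_J\neq\chi_{J+1}$. Then $T_{J+1}\le t$ with probability tending to one. Given the signs and all sojourns other than $\tau_J,\tau_{J+1}$, the pair $(T_J,T_{J+1})$ has a bounded density. At fixed $T_{J+1}\le t$ we have $F_k=\text{const}\pm2e^{i\omega_kT_J}$. Therefore

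$$
\mathrm{Prob}(|F_k|\le t^{-4},\ T_{J+1}\le t)\lesssim t^{-2}.
$$

A union bound shows that $\min_{k\le m}R_k\ge t^{-10}$ on $\mathcal A$, outside an event of vanishing probability. The inequality $E_1(v)\le e^{-v}\log(1+1/v)$ then gives $E_1(UR_k)\lesssim e^{-UR_k}\log t$. By Eq. (S10), the weighted average of these terms is $O_P(m^{-0.8\alpha}\log^2m\,\log t)=o_P(m^{-\alpha/2})$. ∎

*Proof of Result 3.* Take $w(x)=1+\log x$. Then $v_k-w(k/m)$ is a constant of size $O(\log m/m)$. Also $\sum v_k=0$ and $m^{-1}\sum v_k^2\to1$. Eqs. (3) and (10) give

$$
\log S_t(\omega_k)=\text{const}-\gamma\log k+\log R_k+O(\Omega^\eta).
$$

Since $c_{\log}=1$, Eq. (7) shows that the log–log fit obeys

$$
\hat\gamma-\gamma=-\frac1m\sum_kw(k/m)(R_k-1)+o_P(m^{-\alpha/2}).\tag{S11}
$$

The Whittle root is unique, because it minimizes the strictly convex function $\log\sum_ke^{\hat\gamma v_k}S_t(\omega_k)$. Write $\hat\gamma=\gamma+d$. Uniformly in $|d|\le Cm^{-\alpha/2}$, the Whittle sum is a positive multiple of

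$$
\frac1m\sum_kw(k/m)(R_k-1)+\frac dm\sum_kv_k\log(k/m)R_k+o_P(m^{-\alpha/2}).
$$

By Eq. (8) the coefficient of $d$ tends to $\int_0^1(1+\log x)\log x\,dx=1$. For large $C$ the sum changes sign in this range with probability close to one. Its root therefore also obeys Eq. (S11).

Eq. (8) now gives Eq. (11), with $\sigma_\alpha=\sigma(1+\log x)$. As $K$ is homogeneous of degree $-\alpha$, substituting $y=rx$ and integrating over $x$ gives Eq. (12), which is continuous in $\alpha$. Finally,

$$
\frac1{\ell m}\sum_k\frac{t\omega_k^2S_t(\omega_k)}{I_0^2}=\frac1m\sum_k\frac{\varepsilon(\omega_k)}{\Omega^\alpha}R_k\to\frac{2c}{1+\alpha},
$$

so $\hat\ell/\ell\to1$ in probability. ∎

*Proof for the alternating signal.* Let $u_j<u_j'$ be the two sojourns of cycle $j$, and let $\chi_j$ be the sign during the longer one. Given all the pairs $(u_j,u_j')$, the $\chi_j$ are independent fair signs. The signal that equals $I_0\chi_j$ throughout cycle $j$ is therefore exactly the model treated above. We mark its quantities by $\circ$.

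Say the cycles start in the up state. A completed cycle contributes to $F_k-F_k^\circ$ the term

$$
e^{i\omega_kT_{j-1}}(e^{i\omega_ku_j}-1)\big[(1-e^{i\omega_ku_j'})-\chi_j(1+e^{i\omega_ku_j'})\big].
$$

The parts without $\chi_j$ sum to at most $4\sum_j\min(1,\Omega u_j)\min(1,\Omega u_j')$. On $\mathcal A$ this has mean $\lesssim t^\alpha\Omega^{2\alpha}$. The variable $u_j^2$ has a tail $O(x^{-\alpha})$, so $\sum_{j\le n+1}u_j^2=O_P(t)$. By Hoeffding's inequality, the parts with $\chi_j$ and the unfinished cycle are $O_P(\Omega\sqrt t\log t)$, uniformly in $k\le m$.

Since $t\Omega^2\lesssim t^{2\beta-1}$, there is $\beta'>0$ such that on $\mathcal A$, outside an event of vanishing probability,

$$
|Z_k-Z_k^\circ|\le t^{-\beta'}k^{-\alpha/2}\qquad\text{for all }k\le m.
$$

For $G(x)=x$ and for Schwartz functions, this changes the averages in Result 2 by $o_P(m^{-\alpha/2})$.

For the logarithm use Eq. (S9). As a function of $z$, with $R=|z|^2$, its left side has gradient $\lesssim\min(\sqrt U,1/|z|)$. This bound changes only by a constant factor over the displacement above, which is smaller than $U^{-1/2}$. By Eq. (S10) its mean at $z=Z_k^\circ$ is $O(1)$. Finally, $e^{-UR_k}\lesssim e^{-UR_k^\circ/2}$, and the lower bound on $\min_kR_k$ follows as before by varying the first switching time. The $E_1$ terms are thus negligible too. This proves Result 2 for the alternating signal, and Result 3 follows from it as above. ∎

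## References

[1] G. Margolin and E. Barkai, J. Stat. Phys. **122**, 137 (2006).

[2] S. Sadegh, E. Barkai and D. Krapf, New J. Phys. **16**, 113054 (2014).

[3] N. Leibovich and E. Barkai, Phys. Rev. Lett. **115**, 080602 (2015); A. Dechant and E. Lutz, *ibid.* **115**, 080603 (2015).

[4] M. Niemann, H. Kantz and E. Barkai, Phys. Rev. Lett. **110**, 140603 (2013).

[5] M. Niemann, E. Barkai and H. Kantz, *Renewal theory for a system with internal states*, Math. Model. Nat. Phenom. **11** (2016).

[6] M. Niemann, I. G. Szendro and H. Kantz, *$1/f^\beta$ noise in a model for weak ergodicity breaking*, arXiv:1002.0993.

[7] D. Shafir and S. Burov, *Conditional ergodicity and universal fluctuations in weak ergodicity breaking*, arXiv:2603.16121.

[8] A. Squarcini *et al.*, *Frequency-frequency correlations of single-trajectory spectral densities of Gaussian processes*, arXiv:2205.11893.

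[9] M.-C. Hsieh, C. M. Hurvich and P. Soulier, *Asymptotics for duration-driven long range dependent processes*, arXiv:0705.2701.

[10] P. M. Robinson, Ann. Statist. **23**, 1048 and 1630 (1995). The estimators go back to Geweke and Porter-Hudak (1983) and Künsch (1987).

[11] M. S. Taqqu, Z. Wahrsch. Verw. Gebiete **31**, 287 (1975).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971); M. M. Meerschaert and H.-P. Scheffler, J. Appl. Probab. **41**, 623 (2004); P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980); O. Kallenberg, *Foundations of Modern Probability* (Springer, 2002). Brownian limits run on a Mittag-Leffler clock, as in Eq. (8), are classical for additive functionals; see R. Höpfner and E. Löcherbach, Mem. Amer. Math. Soc. **161**, no. 768 (2003).

[13] G. Faÿ, *Moment bounds for non-linear functionals of the periodogram*, arXiv:0807.5096.
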